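\documentclass[reqno,12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\renewcommand{\Im}{\operatorname{Im}}
\let\ge\geqslant
\let\le\leqslant

\begin{document}

\title[Dirac operator with dislocation: a short proof]
{States of the periodic Dirac operator with dislocation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirac operator on the line whose potential is a periodic function $V(x)$ for $x<0$
and its translate $V(x+t)$ for $x>0$. The poles of its resolvent on the two-sheeted Riemann
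surface are known as states. Korotyaev and Mokeev showed: 1) over every open gap there are exactly
two states, and they never collide; 2) they are Sobolev functions of $t$; 3) they interlace with
two points given by half-line problems; 4) they go round the gap half as many times as the
half-line state. We give a short proof of this theorem under the same hypotheses. The Pr\"ufer
angle of one Bloch solution increases by exactly $\pi$ along the circle formed by the two copies
of the gap, and its derivative is positive even at the branch points. The states are therefore
level curves of a monotone real function, and all four assertions follow.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

\subsection{Dirac operator}
Let $\T=\R/\Z$, and let $\cP$ be the set of 1-periodic potentials
$$
V=\begin{pmatrix}q_1&q_2\\ q_2&-q_1\end{pmatrix},\qquad q_1,q_2\in L^2(\T,\R).
$$
For $V\in\cP$ and $t\in\R$, the Dirac operator with dislocation acts on $L^2(\R,\C^2)$ by
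$$
H_tf=Jf'+V_tf,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
V_t(x)=\begin{cases}V(x),&x<0,\\ V(x+t),&x>0.\end{cases}
$$
The same expression on $L^2(\R_+,\C^2)$, with the boundary condition $f_1(0)=0$, defines the
half-line operator $H_t^+$. In both cases the domain consists of the locally absolutely continuous
$f\in L^2$ with $Jf'+V_tf\in L^2$. Both operators are self-adjoint, since a Dirac expression with
a real symmetric locally integrable potential is in the limit point case at infinity \cite{W87}.

The operator $H_0$ is periodic. Its spectrum is the real line without the gaps
$\gamma_n=(\alpha_n^-,\alpha_n^+)$, $n\in\Z$, where
$\alpha_n^-\le\alpha_n^+<\alpha_{n+1}^-$ are the 2-periodic eigenvalues. A non-empty gap is called
open. Gluing two copies $\Lambda_1,\Lambda_2$ of $\C\setminus\sigma(H_0)$ crosswise along the
spectrum gives a Riemann surface $\Lambda$. Its branch points are the ends of the open gaps, where
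a local coordinate $z$ is given by $\lambda=\alpha_n^\pm\mp z^2$. The involution
$\lambda\mapsto\lambda_*$ exchanges the sheets and fixes the branch points.

If $\gamma_n$ is open, the points of $\Lambda$ over $\overline\gamma_n$ form the \emph{circle gap}
$\gamma_n^c$. The clockwise direction on it leads from $\alpha_n^-$ to $\alpha_n^+$ on $\Lambda_1$
and back on $\Lambda_2$. We write $\langle\lambda,\nu\rangle$ for the open clockwise arc from
$\lambda$ to $\nu$; it is empty if $\lambda=\nu$.

For $\eta\in C_0^\infty(\R,\C^2)$, the function $f_\eta(\lambda)=((H_t-\lambda)^{-1}\eta,\eta)$
extends meromorphically from $\C_+\subset\Lambda_1$ to $\Lambda$ (Lemma \ref{l3}).

\begin{definition*}
A point of $\Lambda$ is a state of $H_t$ if it is a pole of $f_\eta$ for some $\eta$. The states
of $H_t^+$ are defined in the same way, with $\eta\in C_0^\infty(\R_+,\C^2)$.
\end{definition*}

States on $\Lambda_1$ are eigenvalues, those on $\Lambda_2$ are resonances, and those at the
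branch points are virtual states.

\subsection{Schr\"odinger operator and the earlier proof}
Korotyaev \cite{K00} proved that the Schr\"odinger operator with dislocation has two states over
each open finite gap, and described their motion. Korotyaev and Mokeev \cite{KM} adapted his
method to $H_t$. Their proof is local in $t$. A state is a zero of a difference of two
Weyl--Titchmarsh functions, or of their reciprocals. It is continued by an implicit function
theorem for Sobolev functions, in four cases, according to whether it lies at a gap end and whether
it lies at a pole of these functions. Norm resolvent continuity prevents states from appearing or
disappearing inside the gap. A separate analysis treats collisions with the state of $H_t^+$, whose
properties come from \cite{KMh}.

The proof below differs in three ways.
\begin{enumerate}[i)]
\item One Bloch solution, with no poles and no zeros on $\gamma_n^c$, replaces the
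Weyl--Titchmarsh functions. This removes the four cases.
\item Its Pr\"ufer angle has a positive derivative on the whole circle $\gamma_n^c$. Hence the
states are found for all $t$ at once, by inverting an increasing function on $\R$. No continuation
argument, perturbation theory or implicit function theorem is needed.
\item The same angle gives the state of $H_t^+$. The interlacing becomes one chain of
inequalities, and no result of \cite{KM} or \cite{KMh} is used.
\end{enumerate}

\subsection{Literature survey}
Inside a gap our tools are known. Writing a Wronskian through the difference of two Pr\"ufer
angles is standard in oscillation theory; see \cite{T98} for Dirac operators. Dohnal, Plum and
Reichel \cite{DPR09} counted interface eigenvalues of Schr\"odinger operators through the
monotonicity of the angle of a Bloch solution, which they proved by working over a period, as we
do. Gontier \cite{G20} computed the spectral flow of a dislocation from the winding of the lines
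of decaying solutions; other approaches to this flow are in \cite{HK11,D21}. Felbacq \cite{F26}
counts the eigenvalues at a junction of two even media as the points where an increasing
difference of angles lies in $\pi\Z$. Kellendonk and Zois \cite{KZ05} identified the winding of
half-line Schr\"odinger eigenvalues with the rotation number.

The description of states as zeros of a Wronskian is the starting point of \cite{K00,KM}, and the
substitution \eqref{E} is familiar from the theory of the Dubrovin equations. What we add is the
monotonicity estimate through the branch points and on both sheets at once, and the deduction of
the whole theorem from it.

Section \ref{s2} states the theorem. Section \ref{s3} constructs the Bloch solution, and
Section~\ref{s4} studies its angle. Section \ref{s5} expresses the states through the angle.
Section~\ref{s6} completes the proof.

\section{Main results}\label{s2}

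For $l=1,2$, let $\cH^1(l\T,\gamma_n^c)$ be the set of continuous $l$-periodic maps
$\R\to\gamma_n^c$ which, in local coordinates, are absolutely continuous with a locally square
integrable derivative. Since the motion of a state need not be monotone, revolutions are counted
with sign, clockwise being positive. A passage from one end of the gap to the other is half a
revolution (see Section \ref{s31}).

The following is the main theorem of \cite{KM} (Theorem 2.2 there), together with the facts about
$H_t^+$ that its statement relies on.

\begin{theorem}\label{main}
Let $V\in\cP$, and suppose that $\gamma_n\ne\emptyset$. For every $t\in\R$ the circle $\gamma_n^c$
contains exactly one state $\mu_n(t)$ of $H_t^+$ and exactly two states
$\lambda_n^-(t)\ne\lambda_n^+(t)$ of $H_t$. They are simple poles, and the labels $\pm$ can be
chosen so that
$$
\mu_n\in\cH^1(\T,\gamma_n^c),\qquad \lambda_n^\pm\in\cH^1(2\T,\gamma_n^c),\qquad
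\lambda_n^\pm(0)=\alpha_n^\pm .
$$
Let $r(n)$ be the number of revolutions of $\mu_n$ over the interval $[0,1]$. Then, for all $t$:
\begin{enumerate}[i)]
\item $\lambda_n^\pm(t)\in\langle\mu_n(t),\mu_n(0)_*\rangle\iff
\lambda_n^\mp(t)\in\langle\mu_n(0)_*,\mu_n(t)\rangle$;
\item $\mu_n(t)\in\{\lambda_n^-(t),\lambda_n^+(t)\}\iff\mu_n(t)=\mu_n(0)_*$;
\item each of $\lambda_n^-,\lambda_n^+$ makes $r(n)/2$ revolutions over the interval $[0,1]$;
\item $\lambda_n^\pm(t+1)$ equals $\lambda_n^\pm(t)$ for even $r(n)$, and $\lambda_n^\mp(t)$ for
odd $r(n)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Two complements, which the proof does not use, are given at the end of Section \ref{s6}: with the
usual numbering of the gaps $r(n)=n$, and there are no states outside the circle gaps. The local
asymptotics and the examples of \cite{KM} are not discussed here.
\end{remark}

\section{Periodic Dirac operator}\label{s3}

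\subsection{Notations}\label{s31}
From now on $V$ and an open gap $\gamma_n$ are fixed; in particular, $\Lambda$ is connected. For
$s\in\R$ let $p(s)\in\gamma_n^c$ be the point over
\begin{equation}\label{E}
E(s)=\alpha_n^-+|\gamma_n|\sin^2\frac s2=\alpha_n^+-|\gamma_n|\cos^2\frac s2
\end{equation}
that lies on $\Lambda_1$ if $\sin s>0$ and on $\Lambda_2$ if $\sin s<0$. Near $s=0$ and $s=\pi$
its coordinate $z$ equals $|\gamma_n|^{1/2}\sin\frac s2$ and $|\gamma_n|^{1/2}\cos\frac s2$
respectively. Thus $p:\R/2\pi\Z\to\gamma_n^c$ is a smooth diffeomorphism, it runs clockwise, and
$$
p(0)=\alpha_n^-,\qquad p(\pi)=\alpha_n^+,\qquad p(-s)=p(s)_* .
$$
A path $p(s(t))$, with $s(\cdot)$ continuous, makes $(s(1)-s(0))/2\pi$ revolutions over $[0,1]$.

\subsection{Dirac equation}
Let $\psi(x,\lambda)$ be the matrix solution of
\begin{equation}\label{D}
Jy'+Vy=\lambda y
\end{equation}
with $\psi(0,\lambda)=I$, and put $M(\lambda)=\psi(1,\lambda)$. Functions of $\lambda\in\C$ are
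also regarded as functions on $\Lambda$. We use three textbook facts of Floquet theory
(see \cite{BES13,LS91,W87}).
\begin{enumerate}[label=(F\arabic*)]
\item The matrix $\psi$ is jointly continuous, entire in $\lambda$ and real for real $\lambda$.
Also $\det\psi=1$ and $\psi(x+1,\lambda)=\psi(x,\lambda)M(\lambda)$.
\item The eigenvalues $\Delta\mp\sqrt{\Delta^2-1}$ of $M$, where
$\Delta=\frac12\operatorname{Tr}M$, are the values $\rho(\lambda)$ and
$\rho(\lambda_*)=1/\rho(\lambda)$ of an analytic function $\rho$ on $\Lambda$. It satisfies
$|\rho|<1$ on $\Lambda_1$, it is real on $\gamma_n^c$, and $\rho(\alpha_n^\pm)=(-1)^n$.
\item The ends of an open gap are simple 2-periodic eigenvalues, that is,
$M(\alpha_n^\pm)\ne(-1)^nI$.
\end{enumerate}
Let $W(u,v)=u^\top Jv=u_1v_2-u_2v_1$. If $u$ and $v$ solve \eqref{D} with parameters $\lambda$ and
$\nu$, then
\begin{equation}\label{L}
W(u,v)'=u^\top Jv'-(Ju')^\top v=(\nu-\lambda)\,u^\top v .
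\end{equation}

\subsection{Bloch solution}
The formula
\begin{equation}\label{y}
y(x,\lambda)=\psi(x,\lambda)\bigl(M(\lambda)-\rho(\lambda_*)I\bigr)
\begin{pmatrix}1\\ i\end{pmatrix}
\end{equation}
defines a solution of \eqref{D} that is analytic in $\lambda\in\Lambda$. The vector $(1,i)^\top$
is chosen because no non-zero real matrix annihilates it.

\begin{lemma}\label{l1}
We have $y(x+1,\lambda)=\rho(\lambda)y(x,\lambda)$ on $\R\times\Lambda$. For each
$\lambda\in\gamma_n^c$, the solution $y(\cdot,\lambda)$ is a non-zero constant times a real
solution without zeros.
\end{lemma}

\begin{proof}
Put $B=M(\lambda)-\rho(\lambda_*)I$. The Cayley--Hamilton theorem gives $MB=\rho(\lambda)B$, and
the first claim follows from (F1). Let $\lambda\in\gamma_n^c$. Then $B$ is real and singular. It
is not zero: inside the gap $M$ has distinct eigenvalues, and at the ends (F3) applies. So
$B=ab^\top$ with non-zero $a,b\in\R^2$, and $y=(b_1+ib_2)\,\psi a$.
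\end{proof}

\section{Pr\"ufer angle}\label{s4}

In this section $y=y(x,p(s))$ and $\rho=\rho(p(s))$. By Lemma \ref{l1} we can write
\begin{equation}\label{P}
y=A(x,s)\begin{pmatrix}\sin\beta(x,s)\\ \cos\beta(x,s)\end{pmatrix},\qquad
A\in\C\setminus\{0\},\quad\beta\in\R,
\end{equation}
where $\beta$ is determined modulo $\pi$ by $e^{2i\beta}=(y_2+iy_1)/(y_2-iy_1)$. We fix a branch
of $\beta$ that is continuous on $\R^2$. Like $y$, the functions $\beta$ and $A$ are smooth in $s$
and locally absolutely continuous in $x$.

\begin{lemma}\label{l2}
There exist $c>0$, $g\in L^2(\T)$ and $r\in\Z$ such that
\begin{gather}
\partial_s\beta(x,s)\ge c,\qquad |\partial_x\beta(x,s)|\le g(x),\label{b1}\\
\beta(x+1,s)=\beta(x,s)-\pi r,\qquad \beta(x,s+2\pi)=\beta(x,s)+\pi.\label{b2}
\end{gather}
The bound on $\partial_x\beta$ holds for each $s$ and almost all $x$, and the other relations hold
everywhere.
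\end{lemma}

\begin{proof}
By \eqref{P}, we have $W(\partial y,y)=A^2\,\partial\beta$ for $\partial=\partial_x$ and for
$\partial=\partial_s$. Equation \eqref{D} gives $W(\partial_xy,y)=y^\top(V-E)y$, that is,
$$
\partial_x\beta=-E-q_1\cos2\beta+q_2\sin2\beta .
$$
So we may take $g=|q_1|+|q_2|+\max|\alpha_n^\pm|$.

Next we integrate \eqref{L} over $[x,x+1]$ with $u=y(\cdot,p(s+h))$ and $v=y(\cdot,p(s))$. By
Lemma~\ref{l1},
$$
\bigl(1-\rho(p(s+h))\rho(p(s))\bigr)\,W(u,v)(x)
=\bigl(E(s+h)-E(s)\bigr)\int_x^{x+1}u^\top v\,d\tau .
$$
Dividing by $hA(x,s)^2$ and letting $h\to0$, we get
\begin{equation}\label{key}
(1-\rho^2)\,\partial_s\beta=P\sin s,\qquad
P(x,s)=\frac{|\gamma_n|}2\int_x^{x+1}\frac{A(\tau,s)^2}{A(x,s)^2}\,d\tau .
\end{equation}
By Lemma \ref{l1} the integrand equals $|y(\tau)|^2/|y(x)|^2$. Hence $P$ is positive, continuous
and periodic in both variables, and so $\min P>0$. By (F2), the smooth periodic function
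$1-\rho^2$ has the sign of $\sin s$ and vanishes on $\pi\Z$. Therefore
$0<(1-\rho^2)/\sin s\le C$ outside $\pi\Z$, for some constant $C$. Now \eqref{key} gives
$\partial_s\beta\ge c:=C^{-1}\min P$ for $s\notin\pi\Z$, and by continuity for all $s$.

The function $e^{2i\beta}$ has period $1$ in $x$ and period $2\pi$ in $s$. So the two shifts in
\eqref{b2} change $\beta$ by constants $-\pi r$ and $\pi d$ with $r,d\in\Z$, and $d\ge1$ by
\eqref{b1}. On $[0,\pi]$ the function $\beta(0,s)-\beta(0,-s)$ goes from $0$ to $\pi d$. If
$d\ge2$, it equals $\pi$ at some $s\in(0,\pi)$, and then $y(0,p(s))$ and $y(0,p(s)_*)$ are
parallel. This is impossible, because they are eigenvectors of $M(E(s))$ with the distinct
eigenvalues $\rho$ and $1/\rho$. Thus $d=1$.
\end{proof}

\section{Dirac operator with dislocation}\label{s5}

The mismatch at $x=0$ between the Bloch solutions of the two half-lines is measured by
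\begin{equation}\label{Phi}
\Phi(t,s)=\beta(t,s)-\beta(0,-s).
\end{equation}
By \eqref{b1}, $\partial_s\Phi\ge2c$.

\begin{lemma}\label{l3}
For both $H_t$ and $H_t^+$, the functions $f_\eta$ extend meromorphically to $\Lambda$, and their
poles on $\gamma_n^c$ are simple. The point $p(s)$ is a state of $H_t$ if and only if
$\Phi(t,s)\in\pi\Z$. It is a state of $H_t^+$ if and only if $\beta(t,s)\in\pi\Z$.
\end{lemma}

\begin{proof}
Let $u_\pm(x,\lambda)$ be the solutions of $Ju'+V_tu=\lambda u$ with
$$
u_+(0)=y(t,\lambda),\qquad
u_-(0)=\begin{cases}y(0,\lambda_*)&\text{for }H_t,\\ (0,1)^\top&\text{for }H_t^+.\end{cases}
$$
They are jointly continuous and analytic in $\lambda\in\Lambda$. Their Wronskian
$w(\lambda)=W(u_-,u_+)$ is independent of $x$ and analytic on $\Lambda$, and \eqref{P} gives
$$
w(p(s))=\begin{cases}-A(t,s)A(0,-s)\sin\Phi(t,s)&\text{for }H_t,\\
-A(t,s)\sin\beta(t,s)&\text{for }H_t^+.\end{cases}
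$$
Since $\partial_s\Phi>0$ and $\partial_s\beta>0$, we see that $w\not\equiv0$ and that its zeros on
$\gamma_n^c$ are simple. We show that these zeros are exactly the states on $\gamma_n^c$.

Let $\lambda\in\C_+\subset\Lambda_1$ and $w(\lambda)\ne0$. For $x\ge0$ we have
$u_+(x)=y(x+t,\lambda)$, which decays exponentially at $+\infty$. For $H_t$ and $x\le0$ we have
$u_-(x)=y(x,\lambda_*)$, which decays exponentially at $-\infty$. For $H_t^+$ the solution $u_-$
satisfies the boundary condition. Since $J(u_+u_-^\top-u_-u_+^\top)=wI$, variation of constants
gives
\begin{equation}\label{R}
f_\eta=\frac{N_\eta}{w},\qquad
N_\eta(\lambda)=\iint\overline{\eta(x)}^{\,\top}K(x,x',\lambda)\,\eta(x')\,dx\,dx',
\end{equation}
where $K=u_+(x)u_-(x')^\top$ for $x>x'$ and $K=u_-(x)u_+(x')^\top$ for $x<x'$. As $\eta$ has
compact support, $N_\eta$ is analytic on $\Lambda$. So \eqref{R} is the meromorphic continuation,
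and its poles are among the zeros of $w$.

Conversely, let $\lambda\in\gamma_n^c$ and $w(\lambda)=0$. By Lemma \ref{l1}, $u_\pm=c_\pm u$,
where $c_\pm\ne0$ and $u\not\equiv0$ is a real solution. Then
$N_\eta(\lambda)=c_+c_-\bigl|\int u^\top\eta\,dx\bigr|^2$. This is non-zero for a suitable $\eta$,
so $\lambda$ is a state.
\end{proof}

\section{Proof of the main theorem}\label{s6}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By \eqref{b1}, $\beta(t,\cdot)$ and $\Phi(t,\cdot)$ are increasing bijections of $\R$. We define
$\xi(t)$ and $s_k(t)$, $k\in\Z$, by
$$
\beta(t,\xi(t))=0,\qquad \Phi(t,s_k(t))=\pi k .
$$
From \eqref{b2} we get
$$
\Phi(t,s+2\pi)=\Phi(t,s)+2\pi,\qquad \Phi(0,\pi k)=\pi k,\qquad \Phi(t+1,s)=\Phi(t,s)-\pi r,
$$
and hence
\begin{equation}\label{S}
\begin{gathered}
s_k<s_{k+1}<s_{k+2}=s_k+2\pi,\qquad s_k(0)=\pi k,\\
s_k(t+1)=s_{k+r}(t),\qquad \xi(t+1)=\xi(t)+2\pi r .
\end{gathered}
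\end{equation}
Also, $\beta(t,s)\in\pi\Z$ exactly when $s\in\xi(t)+2\pi\Z$. By Lemma \ref{l3}, the states of
$H_t^+$ and of $H_t$ on $\gamma_n^c$ are therefore
$$
\mu_n(t)=p(\xi(t))\qquad\text{and}\qquad\lambda_n^-(t)=p(s_0(t)),\quad\lambda_n^+(t)=p(s_1(t)).
$$
By \eqref{S}, the last two are distinct and $\lambda_n^\pm(0)=\alpha_n^\pm$.

\smallskip
i), ii) Put $a=\xi(t)$, and choose $b\in[a,a+2\pi)$ with $p(b)=\mu_n(0)_*$. Then $p(-b)=\mu_n(0)$,
so $\beta(0,-b)=-\pi j$ for some $j\in\Z$. If $b=a$, then $\Phi(t,a)=\pi j$, so $\mu_n(t)$ is a
state of $H_t$, and both arcs in i) are empty. Let $b>a$. By Lemma \ref{l2}, both numbers
$$
\pi j-\Phi(t,a)=\beta(0,-a)-\beta(0,-b),\qquad \Phi(t,b)-\pi j=\beta(t,b)-\beta(t,a)
$$
lie in $(0,\pi)$. It follows that
$$
s_{j-1}(t)<a<s_j(t)<b<s_{j+1}(t)<a+2\pi .
$$
So $\mu_n(t)$ is not a state of $H_t$, and each arc in i) contains exactly one of the two states.

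\smallskip
iii), iv) By \eqref{S}, $r(n)=r$ and $s_k(1)-s_k(0)=\pi r$, which is iii). The point $p(s_k(t))$
is $\lambda_n^-(t)$ for even $k$ and $\lambda_n^+(t)$ for odd $k$, so the identity
$s_k(t+1)=s_{k+r}(t)$ gives iv). In particular, $\lambda_n^\pm$ have period $2$, while $\mu_n$ has
period $1$.

\smallskip
It remains to prove the smoothness. For $\tau<t$ we have
$\Phi(t,s_k(t))=\Phi(\tau,s_k(\tau))$, and \eqref{b1} yields
\begin{align*}
2c\,|s_k(t)-s_k(\tau)|&\le|\Phi(t,s_k(t))-\Phi(t,s_k(\tau))|\\
&=|\beta(\tau,s_k(\tau))-\beta(t,s_k(\tau))|\le\int_\tau^tg(x)\,dx .
\end{align*}
Thus $s_k$ is locally absolutely continuous and $|\dot s_k|\le g/(2c)$ almost everywhere. The same
estimate with $\beta$ in place of $\Phi$ shows that $\xi$ is locally absolutely continuous and
$|\dot\xi|\le g/c$. Since $g\in L^2(\T)$ and $p$ is smooth, we get
$\lambda_n^\pm\in\cH^1(2\T,\gamma_n^c)$ and $\mu_n\in\cH^1(\T,\gamma_n^c)$.
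\end{proof}

\begin{remark}
1) The function $\beta(\cdot,\xi(0))$ goes from $0$ to $-\pi r$ on $[0,1]$. So it is the Pr\"ufer
angle of a Dirichlet eigenfunction ($y_1(0)=y_1(1)=0$) whose eigenvalue lies in
$\overline\gamma_n$. In the usual numbering of the gaps, which is also that of \cite{KM}, this
angle ends at $-\pi n$. Hence $r(n)=n$ for every $V\in\cP$, in analogy with \cite{KZ05}. In
\cite[Theorem~2.3]{KM} the number of revolutions is found under a sign condition on
$q_1+\alpha_n^\pm$.

2) It is also shown in \cite{KM} that a point $\lambda_0\in\Lambda$ lying on no circle gap is not
a state of $H_t$. This follows from \eqref{R} as well. The function
$m(x,\lambda)=y_2(x,\lambda)/y_1(x,\lambda)$ is meromorphic in $\lambda$, and it is not constant,
since $m=\cot\beta$ on $\gamma_n^c$. Integrating \eqref{L} with $u=\overline y$ and $v=y$ gives
$$
(|\rho|^2-1)\,|y_1(x)|^2\,\Im m(x,\lambda)=\Im\lambda\int_x^{x+1}|y|^2\,d\tau .
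$$
For non-real $\lambda$ near $\lambda_0$ the sign of $\Im\lambda/(|\rho|^2-1)$ is constant, because
crossing the spectrum changes both the half-plane and the sheet. This sign is reversed by
$\lambda\mapsto\lambda_*$. By the open mapping theorem, $m(t,\lambda)$ and $m(0,\lambda_*)$ are
finite at $\lambda=\lambda_0$ and lie in opposite open half-planes. Now divide $u_\pm$ by the
first component of $u_\pm(0)$. This does not change $K/w$. It makes $K$ analytic at $\lambda_0$
and turns $w$ into $m(t,\lambda)-m(0,\lambda_*)$, which is non-zero there.
\end{remark}

\end{document}
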